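\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{sat}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathfrak{c}_H}
\newcommand{\mH}{\mathfrak{m}_H}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title[Level crossings and Gaussian fluid queues]{Level crossings of fractional Brownian motion and losses in a Gaussian fluid queue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
The $(1/H)$-variation of a fractional Brownian motion $B_H$ grows at rate $\mH=\E|B_H(1)|^{1/H}$ when the path is sampled on a fine time grid, and at a rate $\cH$ when it is sampled at its passages through a fine grid of levels. We prove the conjecture of Das, {\L}ochowski, Matsuda and Perkowski that
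\[
\text{(A)}\ \ \cH>\mH\ \text{ for all } H\in(0,\tfrac12),\qquad
\text{(B)}\ \ \cH<\mH\ \text{ for all } H\in(\tfrac12,1).
\]
The proof treats $\cH/2$ as the loss rate of a critically loaded fluid queue with unit buffer, and gives explicit bounds on it. We also show that $\cH=2H\,\E\tau^{2H-1}$, where $\tau$ is the time since the stationary queue was last empty or full, and we compute the derivative of $\cH$ at $H=1/2$.

\section{Introduction}

Pathwise calculus for irregular signals is built on the $p$-th variation along a sequence of partitions \cite{CP}. Two choices are natural. One may cut the time axis into equal pieces, or one may cut it whenever the path reaches a new point of the grid $\varepsilon\mathbb Z$. Partitions of the second kind are called \emph{Lebesgue partitions}. For Brownian motion both choices give the same quadratic variation; see \cite{CLPT}.

Consider a fractional Brownian motion (fBm) $B_H$ with $\operatorname{Var}B_H(t)=|t|^{2H}$, $H\in(0,1)$. By the ergodic theorem, its $(1/H)$-variation on $[0,t]$ along uniform time partitions tends in probability to $\mH t$, where
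\begin{equation}\label{mH}
\mH=\E|B_H(1)|^{1/H}=\frac{2^{1/(2H)}}{\sqrt\pi}\,\Gamma\Big(\frac12+\frac1{2H}\Big).
\end{equation}
Along a Lebesgue partition the variation is $\varepsilon^{1/H}$ times the number of crossings of the grid. Das, {\L}ochowski, Matsuda and Perkowski \cite{DLMP} proved that it converges to $\cH t$. Their constant $\cH$ arises from a subadditive limit, recalled in \eqref{cH}, and its value is known only for $H=1/2$. The question whether $\cH=\mH$ goes back to \cite{CP}. On the basis of simulations it was conjectured in \cite{DLMP} that
\begin{equation}\label{conj}
\cH>\mH\quad\text{if } H<1/2,\qquad\qquad \cH<\mH\quad\text{if } H>1/2 .
\end{equation}
We are not aware of an earlier proof of either inequality on any range of $H$. The difficulty is that the two constants agree at $H=1/2$ and, as our bounds and \eqref{mH} suggest, come together again as $H\to1$. Estimates that lose a constant factor are therefore of no use.

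In this paper we prove \eqref{conj} for every $H\ne1/2$. A splitting similar to ours appears in the analysis of nonstationary Gaussian fluid queues by D\c{e}bicki and Liu \cite{DL}. They write the workload of a queue with initial content $x$ as the larger of two terms. One is a \emph{free branch}, namely $x$ plus the net input, which is a single Gaussian variable. The other is the workload of the initially empty system. When neither term dominates, they condition on the Gaussian variable. Our splitting concerns a queue with a finite buffer, whose losses count the crossings of the input. It enters in three ways.

First, the initial content changes the total regulation by at most the buffer size. We may therefore superpose time-shifted Brownian queues, each started empty. For $H>1/2$ such a superposition absorbs all of $B_H$ except a differentiable part, which costs the mean absolute value of one Gaussian variable. This gives the upper bound.

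Second, the side on which the free branch of a Brownian queue leaves the buffer is a sign, and its covariance with the input is given by the law of the lifetime of that branch. Testing $B_H$ against this sign gives the lower bound. The device of evaluating an fBm at the optimal times of a coupled Brownian motion is due to Bisewski \cite{Bis}, who used it for the expected supremum.

Third, comparing the workload with its free branch over a short time gives an exact formula for $\cH$. The balance of second moments used there is familiar from L\'evy-driven queues \cite{AAGP}; we replace It\^o's formula by a Gaussian change of measure in the increment that drives the free branch.

The pathwise relations between crossings, two-sided reflection and truncated variation are known from the work of {\L}ochowski and Mi{\l}o\'s \cite{LM,Loch}. We include short proofs of the versions that we need.

Organisation of the paper: the queue and the constant $\cH$ are introduced in Section \ref{s.model}, and Section \ref{s.main} states the results. Section \ref{s.near} discusses the behaviour near the Brownian case. Section \ref{s.aux} collects lemmas, and the proofs are in Section \ref{s.proofs}.

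\section{Model description and preliminary results}\label{s.model}

Let $w$ be a continuous path. Write $\osc_t(w)=\max_{[0,t]}w-\min_{[0,t]}w$. Let $N_t(w;a)$ be the number of crossings of $[a,a+1]$ in $[0,t]$, that is, the largest $n$ for which there are times $s_0<\dots<s_n$ in $[0,t]$ at which $w$ is alternately $\le a$ and $\ge a+1$, in either order. Up to one initial step, $\sum_{j\in\mathbb Z}N_t(w;j)$ is the number of intervals of the Lebesgue partition with unit mesh. As in \cite{DLMP}, we average over the position of the grid and put
\begin{equation}\label{cH}
\cH=\lim_{t\to\infty}\frac1t\,\E\int_0^1\sum_{j\in\mathbb Z}N_t(B_H+\rho;j)\,d\rho
=\lim_{t\to\infty}\frac1t\,\E\int_\R N_t(B_H;a)\,da .
\end{equation}

Now let $w(0)=0$, and consider a queue with net input $w$, buffer $b>0$ and initial content $x\in[0,b]$. Its workload is
\begin{equation}\label{queue}
Q_x(t)=x+w(t)+L(t)-U(t)\in[0,b].
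\end{equation}
Here $L$ and $U$ are continuous, nondecreasing and start at $0$. The unused capacity $L$ grows only when $Q_x=0$, and the lost fluid $U$ grows only when $Q_x=b$. These conditions determine $(Q_x,L,U)$ uniquely, and $Q_x$ is nondecreasing in $x$; see \cite{KLRS}. The choice $w=B_H$ describes a queue whose service rate equals its mean arrival rate.

Let $\sigma_x$ be the first time at which $x+w\notin(0,b)$. Monotonicity and uniqueness give the two-barrier form of the splitting in \cite{DL}:
\begin{equation}\label{split}
Q_x(t)=\begin{cases}
x+w(t), & t\le\sigma_x,\\
Q_0(t), & t\ge\sigma_x,\ \ x+w(\sigma_x)=0,\\
Q_b(t), & t\ge\sigma_x,\ \ x+w(\sigma_x)=b.
\end{cases}
\end{equation}
The initial content is forgotten once the input has oscillated by $b$; see Lemma \ref{L.stat}. Starting the queue in the remote past thus defines a stationary workload $Q^*(t)$, $t\in\R$, with regulators $L^*,U^*$. We always take $b=1$ and input $B_H$ for this stationary queue, and we put
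\[
\tau=\tau_H=\inf\{s\ge0:\ Q^*(-s)\in\{0,1\}\}.
\]
So $\tau$ is the age of the current free branch.

Let $\TV_t(\varphi)$ be the total variation of $\varphi$ on $[0,t]$. Define the \emph{truncated variation} of a path $w$ and its mean rate for a process $Z$ by
\[
\TV^b_t(w)=\inf\{\TV_t(\varphi):\ 0\le w-\varphi\le b \text{ on }[0,t]\},\qquad
\T_b(Z)=\limsup_{t\to\infty}\frac{\E\,\TV^b_t(Z)}{t}.
\]

\begin{sat}\label{P.loss}
The limit \eqref{cH} exists and is finite, and $\E L^*(t)=\E U^*(t)=\cH t/2$. For the queue with input $B_H$, any buffer $b>0$ and any initial content,
\[
\lim_{t\to\infty}\frac{2\,\E U(t)}{t}=\T_b(B_H)=\cH\, b^{1-1/H}.
\]
\end{sat}

The proof is given in Section \ref{s.proofs}. Recall that $\mathfrak c_{1/2}=\mathfrak m_{1/2}=1$; this is also a special case of Theorem \ref{T.exact}.

\section{Main results}\label{s.main}

\subsection{Comparison of the two variations}
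Our main theorem establishes \eqref{conj}, with a quantitative gap on each side.

\begin{theo}\label{T.conj}
i) If $H\in(0,1/2)$, then
\[
\cH>(2H)^{-1/(2H)}\ge\mH .
\]
ii) If $H\in(1/2,1)$, then
\[
\cH\le\mH\exp\big(-0.08\,(H-\tfrac12)(1-H)\big)<\mH .
\]
\end{theo}

It is derived from two explicit bounds. Put
\[
d=H-\tfrac12,\qquad \eta=1-H,\qquad \kappa_H=\sqrt{\Gamma(2H+1)\sin(\pi H)},
\]
and, for odd $k\ge1$,
\[
p_k=\frac{8}{\pi^2k^2},\qquad \lambda_k=\frac{\pi^2k^2}{2}.
\]
All sums over $k$ run over the odd positive integers, so that $\sum_kp_k=1$.

\begin{theo}\label{T.bounds}
i) For every $H\in(0,1)$,
\[
\cH^{\,H}\ge H^H(1-H)^{1-H}A_H,\qquad\text{where }\
A_H=\frac{2\kappa_H}{\cos(\pi d/2)}\sum_kp_k\lambda_k^{-d}.
\]
ii) For every $H\in(1/2,1)$,
\[
\cH^{\,H}\le \frac{H^H\kappa_H}{\sqrt\eta}\left(\frac1{\pi^2}\Big(\frac{\pi\log2}{4}\Big)^{2\eta}\right)^{d}.
\]
\end{theo}

For example, $\mathfrak c_{1/4}>15$ while $\mathfrak m_{1/4}=3$, and $0.64<\mathfrak c_{3/4}<0.77$ while $\mathfrak m_{3/4}\approx0.83$. By Proposition \ref{P.loss}, the theorem also bounds the loss rate for every buffer size.

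\subsection{An exact formula}
The next result expresses $\cH$ as an expectation, with no limit involved.

\begin{theo}\label{T.exact}
For every $H\in(0,1)$,
\[
\cH=2H\,\E\,\tau_H^{\,2H-1}.
\]
\end{theo}

By Lemma \ref{L.stat}, $\tau_H$ can be sampled without running a queue. One follows an fBm until its oscillation equals $1$, and takes the earlier of the times of its maximum and its minimum.

\section{Departure from the Brownian case}\label{s.near}

The exponent in Theorem \ref{T.exact} vanishes at $H=1/2$. The first-order behaviour of $\cH$ there is therefore determined by the Brownian queue alone. Let $\gamma$ be Euler's constant.

\begin{sat}\label{P.slope}
The function $H\mapsto\cH$ is differentiable at $H=1/2$, with derivative
\[
2-2\gamma-2\sum_kp_k\log\lambda_k
=2-2\gamma-4\log\pi+\frac{10}{3}\log2+4\,\frac{\zeta'(2)}{\zeta(2)}\approx-3.703 .
\]
\end{sat}

The derivative of $\mH$ at $1/2$ is $-2(2-\gamma-\log2)\approx-1.459$. The two variations thus separate at first order in $H-1/2$. The lower bound on $\cH$ in Theorem \ref{T.bounds} has the derivative stated in Proposition \ref{P.slope}, so it is sharp to this order.

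\begin{remark}\rm
As $H\to0$ we have $A_H\sim4/\sqrt{\pi H}$ and $\mH^{\,H}\sim1/\sqrt{eH}$. Hence $\liminf_{H\to0}(\cH/\mH)^H\ge4\sqrt{e/\pi}>3.7$, and the ratio $\cH/\mH$ grows at least exponentially in $1/H$. We do not obtain a closed form of $\cH$ for any $H\neq1/2$.
\end{remark}

\section{Auxiliary lemmas}\label{s.aux}

The first two lemmas concern the paths of the queue. The last two are the tools for the upper and the lower bound.

\begin{lem}\label{L.path}
Consider the queue \eqref{queue} with any initial content.\\
i) $\TV^b_t(w)\le L(t)+U(t)\le\TV^b_t(w)+b$.\\
ii) If $b=1$, then $\big|\int_\R N_t(w;a)\,da-L(t)-U(t)\big|\le\osc_t(w)+1$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{L.path}.}
Put $\varphi_0=w-Q_x=U-L-x$. Since $Q_x$ is continuous, it passes between the two boundaries only finitely often in $[0,t]$. So there are $0=t_0<\dots<t_n\le t$ with the following properties. On each $[t_{i-1},t_i]$ exactly one of $L,U$ increases, and they alternate. The point $t_i$ lies in the support of the one that increases. Both are constant on $[t_n,t]$.

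i) The function $\varphi_0$ is admissible in the definition of $\TV_t^b$, and $\TV_t(\varphi_0)=L(t)+U(t)$. This is the first inequality. Let $\varphi$ be any admissible function. If $U$ increases on $[t_{i-1},t_i]$, then $\varphi_0(t_i)=w(t_i)-b\le\varphi(t_i)$. If $L$ increases there, then $\varphi_0(t_i)=w(t_i)\ge\varphi(t_i)$. Also $|\varphi(0)-\varphi_0(0)|\le b$. Hence
\[
\sum_i|\varphi(t_i)-\varphi(t_{i-1})|\ge\sum_i|\varphi_0(t_i)-\varphi_0(t_{i-1})|-b=L(t)+U(t)-b.
\]

ii) Discard the countably many levels $a$ that $\varphi_0$ takes at some $t_i$ or on an interval. For any other $a$, let $J(a)$ be the number of solutions of $\varphi_0=a$ in $[0,t]$. Then $\int J(a)\,da=L(t)+U(t)$. The solutions are alternately upward passages, at which $Q_x=1$ and $w=a+1$, and downward passages, at which $Q_x=0$ and $w=a$. So $N_t(w;a)\ge J(a)-1$.

Conversely, if $w(s)\le a$ and $w(s')\ge a+1$ with $s<s'$, then $\varphi_0(s)\le a\le\varphi_0(s')$, and $[s,s']$ contains an upward passage. Downcrossings are treated in the same way. So $N_t(w;a)\le J(a)$. Both counts vanish outside $[\min_{[0,t]} w-1,\max_{[0,t]} w]$. \QED

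For a continuous path $y$ on $[0,\infty)$ put $\theta(b)=\inf\{s:\osc_s(y)\ge b\}$, $\theta=\theta(1)$, and
\[
F(y)=\sup_{s\ge0}\,\min\Big(y(s),\,1+\min_{[0,s]}y\Big).
\]
If $\theta<\infty$, then $y(\theta)$ is the maximum or the minimum of $y$ on $[0,\theta]$. Let $\tau(y)<\theta$ be the first time at which the opposite extreme is attained. Call $y$ \emph{regular} if $\theta(\cdot)$ is finite and continuous at $1$ and, for each rational $r>0$, the maximum and the minimum of $y$ on $[0,r]$ are attained only once.

\begin{lem}\label{L.stat}
Suppose that $\theta<\infty$.\\
i) $F(y)=\max_{[0,\theta]}y=1+\min_{[0,\theta]}y$, and $|F(\tilde y)-F(y)|\le\max_{[0,\theta]}|\tilde y-y|$ for every continuous $\tilde y$.\\
ii) Let $y(s)=w(t)-w(t-s)$. A queue with unit buffer and input $w$, started at or before $t-\theta$ with any content, has content $F(y)$ at time $t$. Its last visit to $\{0,1\}$ up to time $t$ is at $t-\tau(y)$.\\
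iii) If $y$ is regular, then $\tau(\cdot)$ is continuous at $y$ for locally uniform convergence, and $\frac{d}{du}F(y+ug)\big|_{u=0}=g(\tau(y))$ for every continuous $g$. Almost every path of $B_H$ is regular.
\end{lem}

\noindent{\bf Proof of Lemma \ref{L.stat}.}
i) For all $r,r'\ge0$ and every continuous $\tilde y$,
\[
\min\Big(\tilde y(r),1+\min_{[0,r]}\tilde y\Big)\le F(\tilde y)\le\max\Big(\max_{[0,r']}\tilde y,\,1+\tilde y(r')\Big).
\]
Take for $r$ a maximizer and for $r'$ a minimizer of $y$ on $[0,\theta]$. The choice $\tilde y=y$ gives the first claim, and a general $\tilde y$ gives the second.

ii) Write $\tau=\tau(y)$ and suppose that $y(\theta)$ is the maximum; the other case is symmetric. On $[t-\theta,t]$ the input is smallest at $t-\theta$ and largest at $t-\tau$, and these values differ by $1$. Let $r$ be the last time in $[t-\theta,t-\tau]$ at which the queue is full, and $r=t-\theta$ if there is none. No fluid is lost during $[r,t-\tau]$, so $Q(t-\tau)\ge Q(r)+w(t-\tau)-w(r)\ge1$. Thus the queue is full at $t-\tau$. On $(t-\tau,t]$ the free branch $1+w(\cdot)-w(t-\tau)$ stays in $(0,1)$. By \eqref{split}, $Q(t)=1+y(\tau)=F(y)$.

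iii) If $\tilde y$ is within $\Delta$ of $y$ on $[0,\theta+1]$ and $\Delta$ is small, then the oscillation of $\tilde y$ reaches $1$ between $\theta(1-2\Delta)$ and $\theta(1+2\Delta)$, hence close to $\theta$. Choose a rational $r\in(\tau(y),\theta)$ such that $|y-y(\theta)|<1/4$ on $[r,\theta]$. Let $\Delta$ be small. If $y(\theta)$ is the minimum, then $F(\tilde y)=\max_{[0,r]}\tilde y$. If it is the maximum, then $F(\tilde y)=1+\min_{[0,r]}\tilde y$. In both cases $\tau(\tilde y)$ is a point of $[0,r]$ where this extreme is attained. Since the extreme of $y$ is attained only at $\tau(y)$, both the continuity and the formula for the derivative follow.

For $B_H$, the nondecreasing function $\theta(\cdot)$ has countably many jumps. By self-similarity the probability of a jump at $b$ does not depend on $b$, so it is zero by Fubini's theorem. Finally, a continuous Gaussian process on an interval whose increments have nonzero variance attains its maximum only once almost surely \cite[Lemma 2.6]{KP}. \QED

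In particular, $Q^*(0)=F(y)$ and $\tau_H=\tau(y)$ for the fBm $y(s)=B_H(0)-B_H(-s)$. For this path,
\begin{equation}\label{tail}
\PP(\tau_H>t)\le\PP(\theta>t)\le\PP(|B_H(t)|<1)\le t^{-H}.
\end{equation}

For a finite positive measure $\mu$ on $\R$ and a process $Z$ on $\R$ write
\[
(\mu*Z)(t)=\int\big(Z(t-s)-Z(-s)\big)\,\mu(ds).
\]

\begin{lem}\label{L.super}
Let $Z$ be an fBm, let $\mu$ have mass $M>0$, and let $Y$ be a measurable stationary process with $\E|Y(0)|<\infty$. No independence is assumed. Then $Z_1(t)=(\mu*Z)(t)+\int_0^tY(u)\,du$ satisfies
\[
\T_b(Z_1)\le M\,\T_{b/M}(Z)+\E|Y(0)|.
\]
\end{lem}

\noindent{\bf Proof of Lemma \ref{L.super}.}
For each $s$ let $(Q^s,L^s,U^s)$ be the initially empty queue with buffer $b/M$ and input $Z(\cdot-s)-Z(-s)$. Its law does not depend on $s$. Put
\[
\varphi(t)=\int\big(U^s(t)-L^s(t)\big)\,\mu(ds)+\int_0^tY(u)\,du .
\]
Then $Z_1-\varphi=\int Q^s\mu(ds)\in[0,b]$. By Lemma \ref{L.path} i),
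\[
\E\TV_t^b(Z_1)\le\E\TV_t(\varphi)\le M\big(\E\TV_t^{b/M}(Z)+b/M\big)+t\,\E|Y(0)| .
\]
Divide by $t$ and let $t\to\infty$. \QED

From now on $W$ is a two-sided standard Brownian motion. Consider the stationary queue $Q^*$ with unit buffer and input $W$. Put $f(t)=1$ if the first boundary point that it visits in $[t,\infty)$ is $1$, and $f(t)=-1$ otherwise. Let
\[
G(t)=\sum_kp_ke^{-\lambda_kt}.
\]

\begin{lem}\label{L.sign}
i) $\PP(\tau_{1/2}>t)=G(t)$.\\
ii) The process $f$ is a step function, and its mean number of jumps in $[0,t]$ is at most $t+o(t)$.\\
iii) For $K\in L^2(\R)$,
\[
\E\Big[f(0)\int_\R K(s)\,dW(s)\Big]=2\int_\R K(s)\,G(|s|)\,ds .
\]
\end{lem}

\noindent{\bf Proof of Lemma \ref{L.sign}.}
The process $Q^*$ is a reflected Brownian motion on $[0,1]$. So $Q^*(s)$ is uniform and independent of the later increments of $W$. The heat equation with Neumann and with Dirichlet conditions gives
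\[
u(t,x):=\E Q_x(t)=\frac12-\frac12\sum_kp_ke^{-\lambda_kt}\cos(k\pi x),\qquad
\partial_xu(t,x)=\PP(\sigma_x>t).
\]
Thus $\int_0^1\PP(\sigma_x>t)\,dx=G(t)$. This is the probability that $Q^*$ avoids the boundary during an interval of length $t$, which proves i).

ii) The sign $f$ jumps at the last visit to one boundary before the queue moves to the other. So its number of jumps in $[0,t]$ exceeds the number of such moves completed in $[0,t]$ by at most one. The times between completions are independent and distributed as the time needed by $|W|$ to reach $1$, which has mean $1$. The elementary renewal theorem gives the claim.

iii) Let $\sigma=\sigma_{Q^*(0)}$. By \eqref{split}, $f(0)=2\big(Q^*(0)+W(\sigma)\big)-1$. Apply It\^o's formula to $u(-s,Q^*(s))$ on $[-T,0)$ and let $T\to\infty$. Since $u(T,\cdot)\to1/2$, we obtain
\[
\frac{f(0)}2=\int_{-\infty}^0\partial_xu\big(-s,Q^*(s)\big)\,dW(s)+\int_0^\infty\mathbf 1_{\{\sigma>s\}}\,dW(s).
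\]
Both integrands have mean $G(|s|)$, and the It\^o isometry completes the proof. \QED

\section{Proofs of main results}\label{s.proofs}

Below $C$ denotes a finite constant whose value may change, and $\psi=\Gamma'/\Gamma$.

\subsection{Proof of Proposition \ref{P.loss}}
Let $n$ be the least integer such that $B_H$ oscillates by at most $1/2$ on each interval $[(j-1)/n,j/n]\subset[0,1]$. Linear interpolation shows that $\TV_1^1(B_H)\le n/2$. The H\"older norm of order $H/2$ of $B_H$ on $[0,1]$ has all moments, so $n$ has all moments. By Lemma \ref{L.path} i), so does $L^*(1)+U^*(1)$.

The regulators $L^*,U^*$ have stationary increments, and they have equal means because $Q^*$ is stationary and $B_H$ is centered. Hence $\E L^*(t)=\E U^*(t)=ct/2$ for some $c<\infty$. Since $\E\osc_t(B_H)=Ct^H$, Lemma \ref{L.path} ii) shows that the limit \eqref{cH} exists and equals $c$.

Lemma \ref{L.path} i) now gives $t^{-1}\E\TV_t^1(B_H)\to\cH$. By self-similarity, $\TV^b_t(B_H)$ has the law of $b\TV^1_{tb^{-1/H}}(B_H)$. It remains to apply Lemma \ref{L.path} i) with a general initial content, and to note that $|\E U(t)-\E L(t)|\le b$ by \eqref{queue}. \QED

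\subsection{Proof of Theorem \ref{T.bounds}}
We construct all processes from $W$. For an even real function $m$ with $\int m^2(\omega)(1+\omega^2)^{-1}d\omega<\infty$, let $Z_m(t)=\int g_t\,dW$. Here $g_t$ has Fourier transform $m\cdot\widehat{\mathbf 1}_{[0,t]}$, and $\mathbf 1_{[0,t]}=-\mathbf 1_{[t,0]}$ for $t<0$. The map $m\mapsto Z_m$ is linear and has the following standard properties.
\begin{itemize}
\item $Z_m=W$ for $m\equiv1$, and $Z_{m_H}$ is an fBm $B_H$ for $m_H(\omega)=\kappa_H|\omega|^{-d}$.
\item For these two processes, $\mu*Z_m=Z_{\widehat\mu m}$ whenever $\mu$ is a symmetric finite measure.
\item If $m=\widehat K\in L^2$, then $Z_m(t)=\int_0^tY(u)\,du$. Here $Y(u)=\int K(u-s)\,dW(s)$ is stationary with variance $(2\pi)^{-1}\int m^2$.
\end{itemize}

\smallskip
\noindent$\diamond$ \underline{Lower bound.}
Fix $\delta>0$ and let $m(\omega)=m_H(\omega)e^{-\delta\omega^2}$, which belongs to $L^2$. Then $Z_m=\mu*B_H$ for a Gaussian probability measure $\mu$. Lemma \ref{L.super} and Proposition \ref{P.loss} give
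\[
\T_b(Z_m)\le\cH b^{1-1/H}.
\]

Let $Y$ be the derivative of $Z_m$, and let $J_t$ be the number of jumps of $f$ in $[0,t]$. If $0\le Z_m-\varphi\le b$, then every increment of $Z_m$ differs from that of $\varphi$ by at most $b$. Summing over the intervals on which $f$ is constant, we get
\[
\int_0^tf(u)Y(u)\,du\le\TV_t^b(Z_m)+b(J_t+1).
\]
The pair $(f,Y)$ is stationary. By Lemma \ref{L.sign} ii), therefore,
\[
\E[f(0)Y(0)]\le\cH b^{1-1/H}+b .
\]
By Lemma \ref{L.sign} iii) and Parseval's identity,
\[
\E[f(0)Y(0)]=2\sum_kp_k\int_\R m(\omega)\frac{\lambda_k}{\pi(\lambda_k^2+\omega^2)}\,d\omega .
\]
As $\delta\downarrow0$, the integral increases to $\kappa_H\lambda_k^{-d}/\cos(\pi d/2)$. Hence $\cH\ge b^{1/H-1}(A_H-b)$ for all $b>0$. The choice $b=(1-H)A_H$ proves i).

\smallskip
\noindent$\diamond$ \underline{Upper bound.}
Now $d\in(0,1/2)$. For $r>0$ write
\[
m_H(\omega)=\kappa_H(r^2+\omega^2)^{-d/2}+m(\omega).
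\]
The function $(1+\omega^2/r^2)^{-d/2}$ is the characteristic function of the difference of two independent gamma variables with shape $d/2$ and rate $r$. So the first term is the Fourier transform of a symmetric positive measure $\mu$ of mass $M=\kappa_Hr^{-d}$. The remainder $m$ is in $L^2$, with
\[
\frac1{2\pi}\int_\R m^2=\kappa_H^2r^{2\eta}v,\qquad
v=\frac1\pi\int_0^\infty\omega^{-2d}\big(1-q^{d/2}\big)^2d\omega,\qquad q=\frac{\omega^2}{1+\omega^2}.
\]
Thus $B_H=\mu*W+Z_m$. Since $\T_b(W)=1/b$, Lemma \ref{L.super} yields
\[
\cH\le\kappa_H^2\,r^{-2d}+\kappa_H\sqrt{2v/\pi}\;r^{\eta}.
\]
We have $\eta+2d=H$, so the minimum of $ar^{-2d}+a'r^\eta$ over $r>0$ equals $\big[(aH/\eta)^\eta(a'H/(2d))^{2d}\big]^{1/H}$. Using $\eta+d=1/2$, we arrive at
\begin{equation}\label{upper}
\cH^{\,H}\le\frac{H^H\kappa_H}{\sqrt\eta}\Big(\frac{I(d)}{4\pi}\Big)^d,\qquad I(d):=\frac{(1-2d)\,v}{d^2}.
\end{equation}

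\noindent\underline{\it Analysis of $I(d)$.}
Integrate by parts, and then use $1-q^{d/2}=\frac d2\int_q^1x^{d/2-1}dx$. This gives
\begin{align*}
I(d)&=-\frac1{\pi d^2}\int_0^\infty\omega^{1-2d}\,\frac{\partial}{\partial\omega}\big(1-q^{d/2}\big)^2\,d\omega\\
&=\frac1\pi\int_0^\infty\!\!\int_q^1\Big(\frac{\sqrt{qx}}{\omega^2}\Big)^{d}\,\frac{dx\,d\omega}{x(1+\omega^2)} .
\end{align*}
The last expression extends $I$ to $[0,1/2]$, and it is log-convex in $d$ by H\"older's inequality. The first line gives $I(1/2)=4/\pi$. The second gives $I(0)=-\frac2\pi\int_0^{\pi/2}\log\sin\phi\,d\phi=\log2$. Therefore
\[
I(d)\le(\log2)^{2\eta}(4/\pi)^{1-2\eta}.
\]
Substituting this in \eqref{upper} proves ii). \QED

\subsection{Proof of Theorem \ref{T.conj}}\

\noindent$\diamond$ \underline{Case $H<1/2$.}
Put $z=1-2H\in(0,1)$ and $S=\sum_kp_kk^z$. Note that $\sin(\pi H)/\cos^2(\pi d/2)=1-\tan^2(\pi z/4)$. Theorem \ref{T.bounds} i) then reads
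\begin{equation}\label{lowz}
2H\,\cH^{\,2H}\ge(1-z)\cdot4H^{2H}(1-H)^{2-2H}\cdot\Gamma(2-z)\Big(1-\tan^2\frac{\pi z}4\Big)\Big(\frac{\pi^2}2\Big)^zS^2 .
\end{equation}
We use three elementary bounds:
\[
4H^{2H}(1-H)^{2-2H}=(1-z)^{1-z}(1+z)^{1+z}\ge e^{z^2},\qquad
\Gamma(2-z)\ge e^{-(1-\gamma)z},\qquad \tan\frac{\pi z}4\le z .
\]
The first follows from the Taylor series of its logarithm. The other two follow from the convexity of $\log\Gamma$ and of $\tan$.

\smallskip
\noindent\underline{\it Analysis of $S$.}
The function $x^{z-2}-x^{-2}$ decreases on $[3,\infty)$, because $3^z\ge1+z\ge2/(2-z)$. Hence
\[
S-1\ge\frac4{\pi^2}\int_3^\infty(x^{z-2}-x^{-2})\,dx=\frac{4}{3\pi^2}\,\frac{3^z-1+z}{1-z}
\ge\frac{4(1+\log3)}{3\pi^2}\,\frac{z}{1-z}\ge\frac{z}{4(1-z)} .
\]
That is, $(1-z)S\ge1-3z/4$.

Since $\log(\pi^2/2)-(1-\gamma)>1.17$, inequality \eqref{lowz} gives
\[
\log\big(2H\,\cH^{\,2H}\big)\ge g(z):=z^2+1.17z+\log(1+z)+2\log(1-3z/4).
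\]
Here $g(0)=0$ and $g(1)=2.17-3\log2>0$. Moreover, on $[0,1]$,
\begin{align*}
g''(z)&=2-\frac1{(1+z)^2}-\frac{9}{8(1-3z/4)^2}\\
&\le2-(1-2z)-\frac98\Big(1+\frac{3z}2+\frac{27z^2}{16}\Big)=-\frac18+\frac{5z}{16}-\frac{243z^2}{128}<0 .
\end{align*}
So $g>0$ on $(0,1)$, and $\cH>(2H)^{-1/(2H)}$.

It remains to show that $\mH\le r^r$ for $r=1/(2H)\ge1$. Equality holds at $r=1$. By \eqref{mH} and the bound $\psi(x)<\log x-1/(2x)$, the derivative of $r\log r-\log\mH$ in $r$ is
\[
1-\log2+\log r-\psi(r+\tfrac12)>1-\log2-\Big(\log\Big(1+\frac1{2r}\Big)-\frac1{2r+1}\Big)\ge1-\log2-\frac1{8r^2}>0 .
\]
This proves i).

\smallskip
\noindent$\diamond$ \underline{Case $H>1/2$.}
By Theorem \ref{T.bounds} ii),
\begin{equation}\label{upP}
2H\log\frac{\cH}{\mH}\le P(H)-4d\log\pi-4d\eta\log\frac4{\pi\log2},
\end{equation}
where
\[
P(H)=2H\log H+\log\Gamma(2H+1)+\log\frac{\sin(\pi\eta)}{\eta}-2H\log\mH .
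\]

\noindent\underline{\it Analysis of $P$.}
The function $P$ is smooth on $[1/2,1]$, with $P(1/2)=0$ and $P(1)=2\log\pi$. By \eqref{mH},
\[
P''(H)=\frac2H+4\psi'(2H+1)-\Big(\frac{\pi^2}{\sin^2(\pi\eta)}-\frac1{\eta^2}\Big)-\frac1{2H^3}\,\psi'\Big(\frac12+\frac1{2H}\Big).
\]
The expression in the first large bracket equals $\sum_{j\ne0}(\eta-j)^{-2}$. This is even and convex in $\eta\in(-1,1)$, so it is at most its value $\pi^2-4$ at $\eta=1/2$. We also have $\psi'(x)\ge1/x$ and $\psi'(x+\frac12)\le1/x$. Hence, for $H\in[1/2,1]$,
\[
P''(H)\ge\frac2H-\frac1{H^2}+\frac43-(\pi^2-4)\ge-\Big(\pi^2-\frac{16}3\Big)>-4.54 .
\]
Comparing $P$ with its chord, we obtain $P(H)\le4d\log\pi+2.27\,d\eta$.

Since $4\log\big(4/(\pi\log2)\big)>2.43$, the right-hand side of \eqref{upP} is at most $-0.16\,d\eta$. As $2H<2$, this proves ii). \QED

\subsection{Proof of Theorem \ref{T.exact}}
Fix $\delta\in(0,1]$. Write $Q=Q^*(0)$, $L=L^*(\delta)$, $U=U^*(\delta)$, and let $Z=Q+B_H(\delta)$ be the free branch at time $\delta$. Then $Q^*(\delta)=Z+L-U$. We compute $D(\delta)=\E Z^2-\E Q^2$ in two ways.

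\smallskip
\noindent\underline{\it Analysis of the boundary terms.}
By stationarity,
\[
D(\delta)=\E\big[Z^2-Q^*(\delta)^2\big]=\E\big[(U-L)\big(Z+Q^*(\delta)\big)\big].
\]
Let $\rho=\osc_\delta(B_H)$. If $\rho<1$, at most one of $L,U$ is positive. In that case $Z$ and $Q^*(\delta)$ are both within $\rho$ of $0$ when $L>0$, and both within $\rho$ of $1$ when $U>0$. For any $\rho$ we have $|Z+Q^*(\delta)|\le2+\rho$. In all cases, therefore,
\[
\big|(U-L)\big(Z+Q^*(\delta)\big)-2U\big|\le5\rho\,(L+U).
\]
For fixed $a>0$ the probability $\PP(\rho>a)$ decays faster than any power of $\delta$, while $\rho$ and $L+U$ have moments of all orders bounded in $\delta\le1$. By Proposition \ref{P.loss} and H\"older's inequality, $\E[\rho(L+U)]\le a\,\cH\delta+o(\delta)$. Since $a$ is arbitrary and $2\E U=\cH\delta$,
\begin{equation}\label{D1}
D(\delta)=\cH\delta+o(\delta),\qquad\delta\to0 .
\end{equation}

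\noindent\underline{\it Analysis of the free branch.}
Recall that $Q=F(y)$ with $y(s)=B_H(0)-B_H(-s)$. Put
\[
g(s)=\operatorname{Cov}\big(B_H(\delta),y(s)\big)=\tfrac12\big((s+\delta)^{2H}-s^{2H}-\delta^{2H}\big).
\]
Tilting the law by the increment $B_H(\delta)$ shifts $y$ along $g$:
\[
\E\Big[F(y)\,e^{uB_H(\delta)-u^2\delta^{2H}/2}\Big]=\E F(y+ug),\qquad u\in\R .
\]
We differentiate at $u=0$. By Lemma \ref{L.stat} i), the difference quotients on the right are bounded by $\max_{[0,\theta]}|g|\le(1+\theta)^{\max(2H-1,0)}$. This is integrable by \eqref{tail}, because $2H-1<H$. Lemma \ref{L.stat} iii) thus gives $\E[QB_H(\delta)]=\E g(\tau)$, and so
\begin{equation}\label{D2}
D(\delta)=2\,\E[QB_H(\delta)]+\delta^{2H}=\E\big[(\tau+\delta)^{2H}-\tau^{2H}\big].
\end{equation}

As $\delta\downarrow0$, the quotient $\big((\tau+\delta)^{2H}-\tau^{2H}\big)/\delta$ tends monotonically to $2H\tau^{2H-1}$. It increases if $H<1/2$, equals $1$ if $H=1/2$, and decreases from an integrable variable if $H>1/2$. The claim follows from \eqref{D1} and \eqref{D2}. \QED

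\subsection{Proof of Proposition \ref{P.slope}}
Let $H\in[2/5,3/5]$; the constants below do not depend on $H$. We first bound the lower tail of $\tau_H$. Put $S_H=\max_{[0,1]}B_H$.

The process $B_H(v^{1/(2H)})$, $v\in[0,1]$, has variance $v$. Its increments have variances $(v_2^{1/(2H)}-v_1^{1/(2H)})^{2H}$, which do not increase with $H$. By Slepian's inequality, $S_H$ is stochastically nonincreasing in $H$. Molchan \cite{Mol} proved that $\PP(S_H\le x)=x^{(1-H)/H+o(1)}$ as $x\to0$ for each fixed $H$. Applying this with $H=3/5$, we get
\[
\E S_H\le C,\qquad \PP(S_H\le x)\le C\sqrt x .
\]

Let $t<1$. Suppose that $\tau(y)\le t$, that $y(\tau(y))$ is the maximum, and that $\theta>\sqrt t$. Then $\max_{[0,\sqrt t]}y=\max_{[0,t]}y$. Compare this value with $t^{3H/4}$. By symmetry, self-similarity and Markov's inequality,
\[
\PP(\tau_H\le t)\le\PP(\theta\le\sqrt t)+2\,\PP\big(S_H\le t^{H/4}\big)+2\,\PP\big(S_H>t^{-H/4}\big)\le Ct^{1/20}.
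\]
Together with \eqref{tail}, this shows that the variables $(\tau_H^{2d}-1)/(2d)$ are uniformly integrable for small $|d|>0$.

As $H\to1/2$, the process $B_H$ converges in law to $W$ in $C[0,\infty)$. By Lemma \ref{L.stat} iii), $\tau_H$ converges in law to $\tau_{1/2}$. Theorem \ref{T.exact} now gives
\[
\cH=(1+2d)\big(1+2d\,\E\log\tau_{1/2}+o(d)\big).
\]
By Lemma \ref{L.sign} i), $\tau_{1/2}$ is a mixture of exponential variables with rates $\lambda_k$ and weights $p_k$. Hence $\E\log\tau_{1/2}=-\gamma-\sum_kp_k\log\lambda_k$, which is the first expression for the derivative. For the second, differentiate $\sum_kk^{-s}=(1-2^{-s})\zeta(s)$ at $s=2$ to get $\sum_kp_k\log k=-\zeta'(2)/\zeta(2)-\frac13\log2$. \QED

\end{document}
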